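\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\RR{{\mathfrak R}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Hyperelliptic jacobians and $\PSL_2(\F_q)$]
{Hyperelliptic jacobians and $\PSL_2(\F_q)$: a short proof of a
theorem of Elkin and Zarhin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Statement of results}

Throughout, $K$ is a field of characteristic zero with algebraic
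closure $K_a$ and absolute Galois group $\Gal(K)$. For an abelian
variety $X$ over $K$, the ring of $K_a$-endomorphisms is denoted by
$\End(X)$, and $\End^0(X)=\End(X)\otimes\Q$. The symbol $X_N$ stands
for the $N$-torsion subgroup of $X(K_a)$. For a prime $\ell$, we denote
by $T_\ell(X)$ the Tate module and by $\rho_\ell$ the representation of
$\Gal(K)$ on $V_\ell(X)=T_\ell(X)\otimes\Q$.

Given a separable polynomial $f(x)\in K[x]$, let $\RR_f\subset K_a$ be
its set of roots, $\Gal(f)\subset\Perm(\RR_f)$ its Galois group, and
$J(C_f)$ the jacobian of the smooth projective model $C_f$ of
$y^2=f(x)$. Our purpose is to give a short and elementary proof of the
following theorem \cite[Theorem 1.1]{EZ}.

\begin{thm}[Elkin--Zarhin]\label{main}
Let $q\ge5$ be a prime power with $q\equiv\pm3\pmod 8$, and let
$f(x)\in K[x]$ be an irreducible polynomial of degree $q+1$ with
$\Gal(f)\cong\PSL_2(\F_q)$. Then either
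\begin{itemize}
\item[(i)] $\End^0(J(C_f))$ is $\Q$ or a quadratic field, so that
$J(C_f)$ is absolutely simple; or
\item[(ii)] $q\equiv3\pmod 8$ and $J(C_f)$ is isogenous over $K_a$ to a
power of an elliptic curve with complex multiplication by
$\Q(\sqrt{-q})$.
\end{itemize}
\end{thm}

The only earlier proof known to us is the original one. It starts from
the simplicity of the algebra $\End^0(J(C_f))$, proved in
\cite{ZHom}, and constructs a minimal cover of $\PSL_2(\F_q)$ in the
unit group of that algebra. Theorems of Feit--Tits and
Kleidman--Liebeck show that the cover is central. The proof then uses
Albert's classification, the Schur multiplier of $\PSL_2(\F_q)$, the
character table of $\SL_2(\F_q)$ and the simple components of
$\Q[\SL_2(\F_q)]$.

None of this is needed below. Put $X=J(C_f)$. The ring
$\End(X)/2\End(X)$ and its centralizer in $\End_{\F_2}(X_2)$ are
$\PSL_2(\F_q)$-modules, and their dimensions turn out to have product
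$(q-1)^2$. The smaller of the two is then too small to carry a
nontrivial action, and this gives the two cases of the theorem. In the
second case, the parity of one trace determines the field of complex
multiplication. The only theorem about $\PSL_2(\F_q)$ that we quote is
its simplicity.

Elkin and Zarhin excluded case (ii) over certain ground fields,
including $\Q$ \cite[Sect. 4]{EZ}. Adding Torelli's theorem to our
argument excludes it over every $K$. We have not found this refinement
in the literature.

\begin{thm}\label{sharp}
Under the hypotheses of Theorem \ref{main}, case {\rm(i)} always holds.
\end{thm}

\begin{rem}
Several ingredients come from earlier work. The idea of treating
$\End(X)/2\End(X)$ as a Galois-stable subalgebra of $\End_{\F_2}(X_2)$,
and of studying it and its centralizer in the manner of Clifford
theory, is Zarhin's \cite{ZMRL,ZCl}; see also \cite{ZCS}. He used it
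for his \emph{very simple} modules, a class to which the present module
does not belong. Counting characters of a unipotent subgroup, as in
Lemma \ref{bound}, is a classical way to bound degrees of
representations \cite{LS}, and the structure of the module $J(C_f)_2$
is known from \cite{Mortimer}. The Skolem--Noether theorem is applied
to the Galois action on $\End^0(X)$ in \cite{EZ,ZHom}. Goodman
\cite[Sect. 2]{Goodman} applies it to an element of prime order
$p=2\dim(X)+1$ in order to place a CM field inside $\Q(\zeta_p)$; this
is the closest precedent for Step 3 in the proof of Theorem \ref{av}.
The factorization of $\rho_\ell$ in the proof of Lemma \ref{comm} is an
elementary case of known tensor decompositions of Tate modules, as in
\cite{FG}. Finally, it is a familiar use of Torelli's theorem to show
that a jacobian cannot have too many automorphisms.
\end{rem}

Section \ref{modules} consists of linear algebra over $\F_2$. It is
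applied to arbitrary abelian varieties in Section \ref{abelian}, and
Theorem \ref{main} is deduced in Section \ref{jac}. Section
\ref{simple}, which is not needed for Theorem \ref{main}, proves
Theorem \ref{sharp}.

\section{Representations in characteristic two}\label{modules}

Let $q\ge 5$ be a power of a prime $p$ with $q\equiv\pm3\pmod8$, and let
$G$ be the non-abelian simple group $\PSL_2(\F_q)$. Odd squares are
congruent to $1$ modulo $8$, so $q$ is an odd power of $p$ and
$p\equiv q\pmod 8$. Hence $2$ is a non-square in $\F_p$, and it remains
a non-square in the odd degree extension $\F_q$.

Let $U\subset G$ be the group of the matrices
$h_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$,
$x\in\F_q$. Fix an algebraic closure $k$ of $\F_2$ and a nontrivial
additive character $\psi:\F_q\to k^*$. Since $U$ is abelian of odd
order, every finite-dimensional $\F_2[G]$-module $M$ has a
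decomposition
$$M\otimes k=\bigoplus_{a\in\F_q}M(a),\qquad
M(a)=\{v\mid h_xv=\psi(ax)v\ \text{ for all }x\in\F_q\}.$$
In this section $\dim$ means dimension over $\F_2$.

\begin{lem}\label{bound}
If $G$ acts nontrivially on $M$, then $M(a)\ne0$ for all $a\ne0$.
Consequently $\dim M\ge q-1+\dim M^G$.
\end{lem}

\begin{proof}
Being simple, $G$ acts faithfully, so $M(a)\neq0$ for some $a\ne0$. For
$c\in\F_q^*$ the element $\mathrm{diag}(c^{-1},c)$ of $G$ maps $M(a)$
onto $M(c^2a)$. The Frobenius bijection $v\otimes z\mapsto v\otimes z^2$
commutes with $G$ and maps $M(a)$ onto $M(2a)$. The squares together
with $2$ generate $\F_q^*$, which proves the first assertion. The second
follows because $M^G\otimes k\subset M(0)$.
\end{proof}

For the rest of the section, $W$ is a faithful $\F_2[G]$-module of
dimension $q-1$, and $D=\End_G(W)$.

\begin{lem}\label{W}
The module $W$ is simple, $D$ is a field with $\dim D\le2$, and every
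element $h_x\ne1$ of $U$ has trace $1\in\F_2$ on $W$.
\end{lem}

\begin{proof}
By Lemma \ref{bound}, the $W(a)$ with $a\ne0$ are lines and $W(0)=0$.
So for $x\ne0$ the trace of $h_x$ is $\sum_{a\ne0}\psi(ax)=-1=1$. Since
$W(0)=0$, the group $G$ acts nontrivially on any nonzero submodule,
which is therefore all of $W$ by Lemma \ref{bound}. By Schur's lemma,
$D$ is a division ring. An element of $D\otimes k$ acts on each line
$W(a)$ by a scalar. As it commutes with all $\mathrm{diag}(c^{-1},c)$,
this scalar depends only on whether $a$ is a square. Thus $\dim D\le2$,
and $D$ is a field.
\end{proof}

Call a subalgebra of $\End_{\F_2}(W)$ \emph{stable} if it contains the
identity and is preserved under conjugation by $G$.

\begin{lem}\label{dich}
If $R$ is a stable subalgebra, then $R\subset D$ or
$\dim R\ge(q-1)^2/2$.
\end{lem}

\begin{proof}
A stable subalgebra is a $G$-module with a nonzero fixed vector, namely
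the identity. So Lemma \ref{bound} shows that
\begin{equation}\label{small}
\text{every stable subalgebra of dimension at most $q-1$ lies in $D$.}
\end{equation}

The radical $I$ of $R$ is nilpotent and preserved by $G$, so $IW$ is a
proper $G$-submodule of $W$. Hence $I=0$ and $R$ is semisimple. Its
center $Z$ is a product of fields $Z_i$, and $W$ is the direct sum of
the nonzero $Z_i$-vector spaces $Z_iW$. Thus $\dim Z\le q-1$. By
\eqref{small} we get $Z\subset D$, so $Z$ is a field and $R$ is simple.

The centralizer $R'$ of $R$ in $\End_{\F_2}(W)$ is also stable. Since
$R$ is simple, the double centralizer theorem gives
$$\dim R\cdot\dim R'=\dim\End_{\F_2}(W)=(q-1)^2 .$$
By \eqref{small}, either $R\subset D$ or $R'\subset D$. In the second
case $\dim R'\le2$, whence $\dim R\ge(q-1)^2/2$.
\end{proof}

\section{Endomorphisms of abelian varieties}\label{abelian}

We use the following textbook facts about an abelian variety $X$ over
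$K$; see \cite[Sect. 19]{Mumford}.

\begin{itemize}
\item[(A)] The ring $\End(X)$ is a free $\Z$-module of finite rank, on
which $\Gal(K)$ acts through a finite quotient. It acts faithfully on
$V_\ell(X)$, and ${}^\sigma e=\rho_\ell(\sigma)\,e\,\rho_\ell(\sigma)^{-1}$
for $\sigma\in\Gal(K)$ and $e\in\End(X)$. An endomorphism that kills
$X_N$ lies in $N\End(X)$.
\item[(B)] Over $K_a$, the variety $X$ is isogenous to a product
$\prod Y_i^{r_i}$ with the $Y_i$ simple and pairwise non-isogenous, and
$\End^0(X)\cong\prod\Mat_{r_i}(\End^0(Y_i))$.
\item[(C)] If $Y$ is a simple abelian variety over $K_a$, then
$\dim_\Q\End^0(Y)\le2\dim (Y)$. If $Y$ is an elliptic curve and
$F=\End^0(Y)\ne\Q$, then $F$ is an imaginary quadratic field and
$V_\ell(Y)$ is free of rank one over $F_\ell=F\otimes\Q_\ell$.
\end{itemize}
Fact (C) uses characteristic zero: one reduces to a variety over $\C$,
and then $H_1(Y(\C),\Q)$ is a vector space over the division algebra
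$\End^0(Y)$.

\begin{lem}\label{comm}
Let $X$ be an abelian variety over $K$ that is $K_a$-isogenous to $Y^g$,
where $Y$ is an elliptic curve with complex multiplication by $F$. Let
$\Gamma\subset\Gal(K)$ be the subgroup, of index at most $2$, that acts
trivially on the center $F$ of $\End^0(X)=\Mat_g(F)$. Then for every
product $\gamma$ of commutators of elements of $\Gamma$ there is an
element $u\in\GL_g(F)$ of finite order such that $\rho_\ell(\gamma)=u$
for all primes $\ell$.
\end{lem}

\begin{proof}
By (C) we may identify $V_\ell(X)$ with $F_\ell^g$, on which $\Mat_g(F)$
acts in the usual way. The centralizer of $\Mat_g(F)$ in
$\End_{\Q_\ell}(V_\ell(X))$ is then the ring $F_\ell$ of scalar matrices.

By the Skolem--Noether theorem, each $\sigma\in\Gamma$ acts on
$\Mat_g(F)$ as conjugation by some $a_\sigma\in\GL_g(F)$. For every
$\ell$, the operator $a_\sigma^{-1}\rho_\ell(\sigma)$ centralizes
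$\Mat_g(F)$, so it is a scalar in $F_\ell^*$. Scalars cancel in
commutators, and therefore
$$\rho_\ell([\sigma,\tau])=[a_\sigma,a_\tau]\in\SL_g(F)
\qquad(\sigma,\tau\in\Gamma).$$
Hence $\rho_\ell(\gamma)$ is an element $u$ of $\SL_g(F)$ that does not
depend on $\ell$. By (A), some power $\gamma^N$ with $N\ge1$ acts
trivially on $\End(X)$. Then $u^N$ is a scalar matrix of determinant
$1$, so $u^{Ng}=1$.
\end{proof}

\begin{rem}\label{onto}
Suppose, in addition, that the image of $\Gal(K)$ in $\Aut(X_2)$ is a
non-abelian simple group. This image has no subgroup of index $2$, so
$\Gamma$ maps onto it. It is also perfect, so each of its elements is
the image of some $\gamma$ as in Lemma \ref{comm}.
\end{rem}

The next theorem appears in \cite[Sect. 2]{EZ} with the assumptions that
$\End^0(X)$ is simple and $\End_{\Gal(K)}(X_2)\cong\F_4$ in place of the
congruence on $q$.

\begin{thm}\label{av}
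Let $q\ge5$ be a prime power with $q\equiv\pm3\pmod8$. Let $X$ be an
abelian variety over $K$ of dimension $g=(q-1)/2$ such that the image of
$\Gal(K)$ in $\Aut(X_2)$ is isomorphic to $G=\PSL_2(\F_q)$. Then either
$\End^0(X)$ is $\Q$ or a quadratic field, or else $q\equiv3\pmod8$ and
$X$ is $K_a$-isogenous to a power of an elliptic curve with complex
multiplication by $\Q(\sqrt{-q})$.
\end{thm}

\begin{proof}
We apply Section \ref{modules} to $W=X_2$. By (A), the ring
$R=\End(X)/2\End(X)$ is a stable subalgebra of $\End_{\F_2}(W)$, and
$\dim_{\F_2}R=\dim_\Q\End^0(X)$. By Lemma \ref{dich}, either
$R\subset D$ or $\dim_{\F_2}R\ge2g^2$.

\smallskip
\emph{Step 1.} Suppose that $R\subset D$. Then $R$ has no zero divisors.
Neither has $\End(X)$, since each of its nonzero elements is a power of
$2$ times an element with nonzero image in $R$. So $\End^0(X)$ is a
$\Q$-algebra of dimension at most $2$ without zero divisors, that is,
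$\Q$ or a quadratic field.

\smallskip
\emph{Step 2.} Suppose from now on that $\dim_{\F_2}R\ge2g^2$. By (B)
and (C),
$$2g^2\le\sum_ir_i^2\dim_\Q\End^0(Y_i)\le2\sum_ir_i^2\dim(Y_i)
\le2\Bigl(\sum_ir_i\dim(Y_i)\Bigr)^2=2g^2 .$$
Equality holds throughout. So there is only one $Y_i$, it is an elliptic
curve, and its endomorphism algebra $F$ is an imaginary quadratic field.

\smallskip
\emph{Step 3.} It remains to identify $F$. By Remark \ref{onto} we can
choose $\gamma$ and $u$ in Lemma \ref{comm} so that $\gamma$ acts on
$X_2$ as a nontrivial element of $U$. Such an element has order $p$.
After raising $\gamma$ and $u$ to a power prime to $p$, we may therefore
assume that the order of $u$ is a power $p^s$ of $p$. The trace $t\in F$
of the matrix $u\in\GL_g(F)$ is then a sum of $p^s$-th roots of unity.

The trace of $\gamma$ on $T_2(X)$ is the $\Q_2$-trace of $u$ on
$(F\otimes\Q_2)^g$, which is the integer $\Tr_{F/\Q}(t)$. This integer
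is odd, by Lemma \ref{W} applied to $X_2=T_2(X)/2T_2(X)$. If $t$ were
rational, it would lie in $\Z$ and $\Tr_{F/\Q}(t)=2t$ would be even. So
$F=\Q(t)$ is a subfield of $\Q(\zeta_{p^s})$. The only quadratic
subfield of this cyclic extension of $\Q$ is
$\Q\bigl(\sqrt{(-1)^{(p-1)/2}p}\,\bigr)$. As $F$ is imaginary,
$p\equiv3\pmod4$ and $F=\Q(\sqrt{-p})$. Since $q$ is an odd power of $p$
and $p\equiv q\equiv\pm3\pmod 8$, we conclude that $F=\Q(\sqrt{-q})$ and
$q\equiv3\pmod8$.
\end{proof}

\section{Hyperelliptic jacobians}\label{jac}

Let $f(x)\in K[x]$ be separable of even degree $n\ge6$. Then $J(C_f)$
has dimension $(n-2)/2$. We recall the classical description of its
points of order $2$ \cite[Ch. IIIa, Sect. 2]{Tata}. The group $J(C_f)_2$
is the group of subsets of $\RR_f$ of even cardinality, under symmetric
difference, with each subset identified with its complement. The pair
$\{\alpha,\beta\}$ corresponds to the class of the divisor
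$(\alpha,0)-(\beta,0)$. Thus $\Gal(K)$ acts on $J(C_f)_2$ through
$\Perm(\RR_f)$.

The action of $\Perm(\RR_f)$ on $J(C_f)_2$ is faithful. Indeed, the
complement of a pair is not a pair, so a permutation that acts trivially
preserves every pair and is the identity. Hence the image of $\Gal(K)$
in $\Aut(J(C_f)_2)$ is isomorphic to $\Gal(f)$.

\begin{proof}[Proof of Theorem \ref{main}]
Taking $n=q+1$, we see that $X=J(C_f)$ satisfies the hypotheses of
Theorem \ref{av}. That theorem gives the two alternatives. If
$\End^0(X)$ is a field, then $X$ is absolutely simple by (B).
\end{proof}

\section{Absolute simplicity}\label{simple}

We use Torelli's theorem in the following form
\cite[Theorem 12.1]{Milne}. If $C$ is a smooth projective curve of genus
at least $2$ over $K_a$, then every automorphism of its jacobian that
preserves the canonical polarization is, up to sign, induced by an
automorphism of $C$.

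\begin{thm}\label{noCM}
Let $q\ge5$ be any odd prime power, and let $f(x)\in K[x]$ be a
separable polynomial of degree $q+1$ with $\Gal(f)\cong\PSL_2(\F_q)$.
Then $X=J(C_f)$ is not $K_a$-isogenous to a power of an elliptic curve
with complex multiplication.
\end{thm}

\begin{proof}
Assume the contrary, and let $\pi\in\Gal(f)$. By Remark \ref{onto} there
are $\gamma$ and $u$ as in Lemma \ref{comm} such that $\gamma$ induces
$\pi$. Choose $N\ge1$ with $Nu\in\End(X)$. Since $u=\rho_\ell(\gamma)$
preserves $T_\ell(X)$ for every $\ell$, the endomorphism $Nu$ kills
$X_N$. By (A) we get $u\in\End(X)$, and $u$ is an automorphism because
it has finite order. Being a product of commutators, $\gamma$ fixes all
roots of unity. So $u$ preserves the Weil pairing on $T_\ell(X)$
attached to the canonical polarization, and hence preserves the
polarization.

By Torelli's theorem, $u$ or $-u$ is induced by an automorphism of
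$C_f$. The hyperelliptic double cover is unique, so this automorphism
descends to a fractional-linear transformation $\mu$ of the $x$-line
that preserves the branch locus $\RR_f$. The permutations $\mu|_{\RR_f}$
and $\pi$ both act on $X_2$ as $u$ does. By Section \ref{jac} they are
equal. As $\mu$ is determined by its restriction to $\RR_f$, we obtain
an embedding $\Gal(f)\hookrightarrow\PGL_2(K_a)$ compatible with the
actions on $\RR_f$.

In characteristic zero, a finite subgroup of $\PGL_2(K_a)$ that fixes a
point of the projective line is cyclic. Indeed, it is conjugate to a
group of maps $x\mapsto ax+b$ with no nontrivial translations, and so it
embeds in $K_a^*$. The stabilizer of a root in $\Gal(f)$ is therefore
cyclic, and its order is at least
$$|\PSL_2(\F_q)|/(q+1)=q(q-1)/2>q.$$
But the Jordan form shows that the order of any element of
$\PSL_2(\F_q)$ divides $q$, $(q-1)/2$ or $(q+1)/2$. This is a
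contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{noCM} excludes case (ii) of Theorem \ref{main}.
\end{proof}

\begin{rem}
Let $q\equiv7\pmod8$, and let $f$ be irreducible of degree $q+1$ with
Galois group $\PSL_2(\F_q)$. Elkin and Zarhin proved in \cite{EZ2} that
$J(C_f)$ is either absolutely simple or isogenous to a power of an
elliptic curve with complex multiplication. Theorem \ref{noCM} removes
the second possibility there as well.
\end{rem}

\end{document}
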